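\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{lemmaa}{Lemma A}
\newtheorem*{lemmab}{Lemma B}

\newcommand{\spaceP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Transitive projective planes and the prime power conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a finite projective plane transitive if some group of collineations is transitive on its points. We prove that the number of integers up to $N$ that are orders of transitive planes is asymptotic to $N/\log N$, so that almost all of these orders are prime powers. Nothing is assumed about the group. For abelian groups we show that at most $N/(\log N)^{3/2-o(1)}$ of the orders fail to be prime powers.
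\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ostrom and Wagner from 1959, the only finite projective planes with a collineation group that is $2$-transitive on points are the Desarguesian ones \cite{oswa}. Let us call a finite projective plane {\it transitive} if it has a collineation group that is merely transitive on points. A long-standing conjecture asserts that these planes, too, are all Desarguesian.

Group theory has placed strong restrictions on a counterexample. Kantor showed that if a non-Desarguesian plane of order $x$ has a point-primitive group, then $x^2+x+1$ is prime \cite{kantor}. Gill showed that a transitive group on a non-Desarguesian plane has no non-abelian composition factor other than $A_5$ \cite{gill1,gill2}, and he suggested that further progress would have to come from number theory.

The number-theoretic part of the conjecture is the assertion that a transitive plane has prime power order. The Bruck--Ryser theorem \cite{br} excludes no order congruent to $0$ or $3$ modulo $4$. Much more is known when the group is cyclic, because Hall's theory of multipliers is then available \cite{hall,mann}; here the assertion is the {\it prime power conjecture for perfect difference sets}. Peluse proved an asymptotic form of it \cite{peluse}: the number of orders $x\leq N$ of cyclic planes that are not prime powers is
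\begin{equation}\label{e: peluse}
O\left(\frac{N}{\log N}\exp\left(-c\,\frac{\log_5N}{\log_6N}\right)\right),
\end{equation}
where $\log_k$ is the $k$-fold iterated logarithm and $c>0$. This is of smaller order than the number of primes.

Our first theorem establishes the asymptotic prime power conjecture for all transitive planes. The group need not be cyclic, or abelian, or regular.

\begin{theorema}
There is an absolute constant $c>0$ such that the number of integers $x\leq N$ that are orders of transitive projective planes, but are not prime powers, is
\[
O\left(\frac{N}{\log N}\exp\left(-c\sqrt{\log\log N}\right)\right).
\]
\end{theorema}

This improves on \eqref{e: peluse} even for cyclic groups. In that case, and for all abelian groups, we can save a power of $\log N$.

\begin{theoremb}
The number of integers $x\leq N$ that are orders of projective planes with a point-transitive abelian collineation group, but are not prime powers, is
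\[
O\left(\frac{N(\log\log N)^7}{(\log N)^{3/2}}\right).
\]
\end{theoremb}

Every prime power is the order of a Desarguesian plane, on whose points a Singer cycle acts regularly. So the first corollary follows at once from Theorem A and the prime number theorem.

\begin{corollary}\label{c: asymptotic}
The number of integers $x\leq N$ that are orders of transitive projective planes is $(1+o(1))N/\log N$. So is the number of $x\leq N$ for which some group of order $x^2+x+1$, abelian or not, contains a planar difference set.
\end{corollary}

The second corollary concerns the case left open by Kantor's theorem, for which see also \cite{thaszagier}. The Bateman--Horn conjecture predicts that the number of $x\leq N$ with $x^2+x+1$ prime has order of magnitude $N/\log N$.

\begin{corollary}\label{c: primitive}
The number of integers $x\leq N$ that are orders of non-Desarguesian projective planes with a point-primitive, or a flag-transitive, collineation group is $O(N/(\log N)^{3/2})$.
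\end{corollary}

These results do not settle the conjecture. They allow a sparse set of exceptional orders, and they do not show that a transitive plane of prime power order is Desarguesian.

\subsection{Methods and structure}

For a positive integer $k$, let $\Sigma(k)$ be the set of primes that divide $k$ to an odd power. Put $v(x)=x^2+x+1$. We call an integer $x\geq2$ {\it admissible} if every prime in $\Sigma(x)$ has odd multiplicative order modulo every prime in $\Sigma(v(x))$. Theorem A rests on two lemmas.

\begin{lemmaa}
The order of a transitive projective plane is admissible.
\end{lemmaa}

For example $39$ is not admissible, since $v(39)=7\cdot223$ and $3$ has order $6$ modulo $7$. For regular groups Lemma A is classical; it goes back to Mann \cite{mann} and Hughes \cite{hughes}. The classical argument uses a fixed-point-free element of given prime order, which a transitive group need not contain. We replace this by a parity property of permutation groups of odd order.

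\begin{lemmab}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item The number of admissible $x\leq N$ with $|\Sigma(x)|\geq2$ is
\[O\big(N(\log\log N)^7/(\log N)^{3/2}\big).\]
\item The number of composite admissible $x\leq N$ with $|\Sigma(x)|\leq1$ is
\[O\big(N\exp(-c\sqrt{\log\log N})/\log N\big).\]
\item The number of admissible $x\leq N$ with $v(x)$ prime is $O(N/(\log N)^{3/2})$.
\end{enumerate}
\end{lemmab}

The plan of the proof of (1) and (3) is taken from Peluse \cite{peluse}: fix a few prime factors of $x$ and $v(x)$ and apply an upper bound sieve; when $v(x)$ has only large prime factors, pass to one of two hyperboloids; when $v(x)$ is prime, use quartic reciprocity. The stronger bounds come from a different treatment of the hyperboloids. We parametrize both by $\SL_2(\Z)$, as in the affine sieve of Bourgain, Gamburd and Sarnak \cite{bgs} and Nevo and Sarnak \cite{ns}. This lets us impose the reciprocity conditions at all primes up to a power of $N$ at once.

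Part (2) is needed because there is no multiplier theorem for a general group, and Lemma A does not mention the primes that divide $x$ to an even power. The integers $\ell m^2$, with $\ell$ prime and $m\geq2$, are as numerous as the primes up to a constant factor. We dispose of them using the Chebotarev density theorem.

Lemma A is proved in \S\ref{s: framework} and Lemma B in \S\ref{s: count}. Theorem B and Corollary~\ref{c: primitive} are deduced in \S\ref{s: abelian}. We use the Odd Order Theorem, but the Classification of Finite Simple Groups enters only through Kantor's theorem, in Corollary~\ref{c: primitive}.

\section{Reducing Theorem A to Lemma B}\label{s: framework}

In this section $\fix_\Omega(g)$ is the number of points of a set $\Omega$ fixed by an element or subgroup $g$. For a prime $q$, a {\it $q$-element} is an element whose order is a power of $q$; the identity is one.

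\subsection{Groups of odd order}

\begin{lemma}\label{l: parity}
Let $q$ be an odd prime and let $H$ be a group of odd order acting on a finite set $\Omega$, with orbits $\Omega_1,\dots,\Omega_k$. If every $q$-element of $H$ fixes an odd number of points, then $q\notin\Sigma(|\Omega_1|\cdots|\Omega_k|)$.
\end{lemma}

\begin{proof}
The hypothesis applied to the identity shows that $|\Omega|$ is odd. All orbits have odd length, so $k$ is odd. We use induction on $|H|$, the case $H=1$ being clear.

By the Odd Order Theorem \cite{ft}, a minimal normal subgroup $M$ of $H$ is elementary abelian, of order $r^d$ say. Let $\Omega_i$ consist of $t_i$ orbits of $M$, each of length $r^{s_i}$, so that
\[
|\Omega_1|\cdots|\Omega_k|=r^{s_1+\dots+s_k}\,t_1\cdots t_k .
\]
The group $H/M$ acts on the set $\overline\Omega$ of $M$-orbits with orbit lengths $t_1,\dots,t_k$, and each of its $q$-elements is the image of a $q$-element $g\in H$. By induction it suffices to show that $\fix_{\overline\Omega}(g)$ is odd for all such $g$, and that $\sum s_i$ is even if $r=q$.

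Suppose that $r\neq q$, and let $B$ be an $M$-orbit stabilized by $g$. As $q\nmid|B|$, the element $g$ fixes some $\alpha\in B$. The action of $g$ on $B$ is then equivalent to its action by conjugation on $M/M_\alpha$. There the fixed points form a subgroup, so their number is odd. Summing over $B$ gives $\fix_{\overline\Omega}(g)\equiv\fix_\Omega(g)\equiv1\pmod2$.

Suppose that $r=q$. Counting pairs $(\alpha,h)\in\Omega\times M$ with $\alpha^{gh}=\alpha$ gives
\begin{equation}\label{e: burnside}
|M|\,\fix_{\overline\Omega}(g)=\sum_{h\in M}\fix_\Omega(gh).
\end{equation}
Each $gh$ is a $q$-element. So the right side has an odd number of terms, all odd, and $\fix_{\overline\Omega}(g)$ is odd. Now take $g=1$ in \eqref{e: burnside}, and group the elements $h\neq1$ according to the subgroup $C$ of order $q$ that they generate. We obtain
\[
\sum_{i=1}^k t_i\,\frac{q^d-q^{s_i}}{q-1}=\sum_{C}\fix_\Omega(C).
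\]
Modulo $2$ the left side is $\sum(d-s_i)\equiv d+\sum s_i$. The right side is a sum of $(q^d-1)/(q-1)$ odd numbers, and so is congruent to $d$. Hence $\sum s_i$ is even.
\end{proof}

The group $3^3{:}13$ shows what can and cannot be expected here. Acting on the $39$ planes of the affine space $\mathrm{AG}(3,3)$, it has no fixed-point-free $3$-element, but each non-trivial translation fixes $12$ planes. Acting on the $117=3^2\cdot13$ lines, it has no $3$-element that fixes an even number of them.

\subsection{Application to projective planes}

Throughout this subsection $\spaceP$ is a projective plane of order $x$. Note that $v(x)$, the number of points, is odd and coprime to $x$. For elements of prime order the next lemma is contained in work of Hughes \cite{hughes} and Lander \cite[Chapter 3]{lander}. We include a proof of the form that we need.

\begin{lemma}\label{l: norm}
Let $q$ be an odd prime. Suppose that a collineation $g$ of $\spaceP$ is a $q$-element fixing an even number of points. Then every $\ell\in\Sigma(x)\setminus\{q\}$ has odd order modulo $q$.
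\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $q$-th root of unity. Let $V$ be the space of $\Q(\zeta)$-valued functions $f$ on the points such that $f(\alpha^g)=\zeta f(\alpha)$ for all $\alpha$, with the Hermitian form $\langle f,f'\rangle=\sum_\alpha f(\alpha)\overline{f'(\alpha)}$. Define $W$ in the same way using lines.

From each orbit of $\langle g\rangle$ of length greater than $1$ choose a point $\alpha$, and take the function that is $\zeta^i$ at $\alpha^{g^i}$ and zero off the orbit. These functions form an orthogonal basis of $V$ whose Gram determinant is a power of $q$. There is a similar basis of $W$. The number of points moved by $g$ is odd, and all orbits have odd length, so $e=\dim V$ is odd.

Define $\theta:V\to W$ by $(\theta f)(\lambda)=\sum_{\alpha\in\lambda}f(\alpha)$. The values of any $f\in V$ sum to zero. Since each point is on $x+1$ lines and two distinct points are on one, it follows that
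\[
\langle\theta f,\theta f'\rangle=x\langle f,f'\rangle .
\]
So $\theta$ is injective. Dually $W$ embeds in $V$, and so $\theta$ is bijective. If $\mu\in\Q(\zeta)$ is its determinant with respect to our bases, then comparing Gram determinants gives
\[
\mu\overline\mu=x^eq^h\qquad\text{for some }h\in\Z .
\]
Suppose that $\ell$ has even order modulo $q$. Then $-1$ is a power of $\ell$ modulo $q$, so complex conjugation fixes each prime $\mathfrak l$ of $\Q(\zeta)$ above $\ell$. The left side therefore has even valuation at $\mathfrak l$. But $\ell$ is unramified, so the right side has odd valuation. This is a contradiction.
\end{proof}

Lemmas~\ref{l: parity} and~\ref{l: norm} combine to give a restriction that does not require transitivity.

\begin{proposition}\label{p: orbits}
Let $H$ be a collineation group of $\spaceP$ of odd order, and let $w$ be the product of the lengths of its orbits on points. If $q\in\Sigma(w)$, then every $\ell\in\Sigma(x)\setminus\{q\}$ has odd order modulo $q$.
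\end{proposition}

\begin{lemma}\label{l: odd}
If $\spaceP$ is transitive and $x$ is neither a square nor a prime power, then the full collineation group of $\spaceP$ has odd order.
\end{lemma}

\begin{proof}
In a plane of non-square order every involution is a perspectivity \cite{baer}. A finite plane with a point-transitive group that contains a non-trivial perspectivity is Desarguesian \cite{wagner}, and so has prime power order.
\end{proof}

\begin{proof}[Proof of Lemma A]
If $x$ is a square, then $\Sigma(x)$ is empty. If $x=\ell^a$ with $\ell$ prime and $a$ odd, then $\ell^{3a}\equiv1\pmod{v(x)}$. In both cases $x$ is admissible. Otherwise Lemma~\ref{l: odd} allows us to apply Proposition~\ref{p: orbits} to the full collineation group, with $w=v(x)$.
\end{proof}

\begin{corollary}\label{c: reduction}
Theorem A is a consequence of Lemma B.
\end{corollary}

\begin{proof}
The integers counted in Theorem A are composite and admissible. So each is counted in part (1) or part (2) of Lemma B, and the bound in (2) dominates that in (1).
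\end{proof}

\section{Proving Lemma B}\label{s: count}

This section is pure number theory. The letters $p,q,\ell$ denote primes, and $p\,\|\,k$ means that $p\mid k$ and $p^2\nmid k$. Implied constants are absolute, $N$ is large, and
\[
L=\log\log N .
\]
For odd $q$ put $q^*=(-1)^{(q-1)/2}q$. An element of odd order in a group is a square, and indeed a fourth power. So, by quadratic reciprocity, every admissible $x$ satisfies
\begin{equation}\label{e: qr}
\leg{\ell}{q}=1,\quad\text{and}\quad\leg{q^*}{\ell}=1\ \text{ if $\ell$ is odd},\qquad\text{for }\ell\in\Sigma(x),\ q\in\Sigma(v(x)).
\end{equation}

\subsection{Preliminaries on sieves}

Write $\|\cdot\|$ for the Euclidean norm on matrices and on the coefficients of linear forms. The following is the case $\SL_2$ of \cite[Theorems 3.1 and 3.2]{ns}.

\begin{theorem}\label{t: ns}
There are a constant $0<\delta<1$ and a function $V(T)\asymp T$ such that, for all large $T$, uniformly in $k\geq1$ and $\gamma_0\in\SL_2(\Z)$,
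\[
|\{\gamma\in\SL_2(\Z):\gamma\equiv\gamma_0\ (\mathrm{mod}\ k),\ \|\gamma\|^2\leq T\}|=\frac{V(T)}{|\SL_2(\Z/k\Z)|}+O(T^{1-\delta}).
\]
\end{theorem}

Put $z=N^{\delta/100}$, and let $p_0\geq20$ be a sufficiently large absolute constant. A {\it sieving prime} is a prime $p$ with $p_0<p\leq z$. {\it All sums over $p$ run over sieving primes.} For such $p$, the polynomial $v$ has $\rho(p)=1+\leg{-3}{p}$ roots modulo $p$, all simple. Define
\[
\Lambda(D)=\sum_p\frac1p\leg Dp .
\]
By Mertens' theorems, $\sum_p1/p=L+O(1)$, and $\Lambda(D)=O(1)$ for $D=-1,\pm3$.

\begin{lemma}\label{l: sieve}
Let $X$ be a finite set, $S$ a set of sieving primes, and $Y\geq N^{1/3}$. For $p\in S$ let $X_p\subseteq X$ and $0\leq g(p)\leq10/p$. Suppose that
\[
\Big|\bigcap_{p\mid d}X_p\Big|=Y\prod_{p\mid d}g(p)+O(d^6Y^{1-\delta})
\]
for every product $d$ of distinct primes in $S$, the empty intersection being $X$. Then
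\[
\Big|X\setminus\bigcup_{p\in S}X_p\Big|\ll Y\exp\Big(-\sum_{p\in S}g(p)\Big).
\]
\end{lemma}

\begin{proof}
Selberg's sieve \cite[Theorem 4.1]{hr} bounds the left side by a constant times
\[
Y\prod_{p\in S}(1-g(p))+\sum_{d\leq 4z^2}3^{\omega(d)}d^6Y^{1-\delta},
\]
where $\omega(d)$ is the number of prime factors of $d$. The second term is $\ll z^{16}Y^{1-\delta}\leq Y^{1-\delta/2}$. This is negligible, because $\exp(-\sum g(p))\gg(\log N)^{-10}$.
\end{proof}

We apply this lemma in two settings. The first is an arithmetic progression.

\begin{corollary}\label{c: progression}
Let $k\leq N^{2/3}$, and let $S_1,S_2$ be sets of sieving primes. In any residue class modulo $k$, the number of $x\leq N$ with $\Sigma(x)\cap S_1=\Sigma(v(x))\cap S_2=\emptyset$ is
\[
\ll\frac Nk\left(\frac{k}{\varphi(k)}\right)^3\exp\Big(-\sum_{p\in S_1}\frac1p-\sum_{p\in S_2}\frac{\rho(p)}p\Big).
\]
\end{corollary}

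\begin{proof}
The conditions $p\,\|\,x$ and $p\,\|\,v(x)$ define disjoint sets of $p-1$ and $\rho(p)(p-1)$ classes modulo $p^2$. For $p\nmid k$, remove the first set if $p\in S_1$ and the second if $p\in S_2$. Lemma~\ref{l: sieve} applies with $Y=N/k$, the errors being $O(d^2)$. Restoring the primes dividing $k$ to the sums costs a factor of at most $\exp(\sum_{p\mid k}3/p)\leq(k/\varphi(k))^3$.
\end{proof}

The second is a set of binary quadratic forms. We write $[A,B,C]$ for the form with these coefficients; its discriminant is $B^2-4AC$.

\begin{lemma}\label{l: forms}
Let $\Delta\in\{-3,12\}$ and $T\geq N^{1/2}$. For each sieving prime $p$, let $\mathcal F_p$ be the set of forms of discriminant $\Delta$ over $\Z/p^2\Z$, and let $\Omega_p\subseteq\mathcal F_p$ satisfy $g(p):=|\Omega_p|/|\mathcal F_p|\leq10/p$. Consider the integral forms of discriminant $\Delta$ whose coefficients are at most $T$ in absolute value. The number of these whose reductions lie in no $\Omega_p$ is
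\[
\ll T\exp\Big(-\sum_pg(p)\Big).
\]
\end{lemma}

\begin{proof}
Each form $F$ in question equals $F_0\circ\gamma$, where $\gamma\in\SL_2(\Z)$ and $F_0$ is one of finitely many class representatives. We claim that $\gamma$ can be chosen with $\|\gamma\|^2\leq C_0T$, for an absolute constant $C_0$.

Factorize $F_0=M_1M_2$ into independent linear forms, taken to be real if $\Delta=12$. By compactness, the product of the norms of two linear forms is bounded by a constant times the largest coefficient of their product. Hence
\[
\|M_1\circ\gamma\|\,\|M_2\circ\gamma\|\ll T .
\]
If $\Delta=-3$, then $M_2$ is a constant multiple of $\overline{M_1}$, so the two factors are comparable. If $\Delta=12$, then Pell's equation provides $\sigma\in\SL_2(\Z)$ and $u>1$ with $M_1\circ\sigma=uM_1$ and $M_2\circ\sigma=u^{-1}M_2$. Replacing $\gamma$ by a suitable $\sigma^j\gamma$ leaves $F$ unchanged and makes the factors comparable. In both cases each factor is $O(\sqrt T)$, and the claim follows.

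Next, $\SL_2(\Z/p^2\Z)$ is transitive on $\mathcal F_p$. Indeed a form in $\mathcal F_p$ is non-degenerate modulo $p$, so it represents $1$ modulo $p$, and then modulo $p^2$ by Hensel's lemma. It is therefore equivalent to some $[1,B,C]$, and hence to $[1,0,-\Delta/4]$. It follows that $F_0\circ\gamma\in\Omega_p$ for a proportion $g(p)$ of the elements $\gamma\in\SL_2(\Z/p^2\Z)$.

Let $X=\{\gamma\in\SL_2(\Z):\|\gamma\|^2\leq C_0T\}$, and let $X_p$ consist of those $\gamma\in X$ for which $F_0\circ\gamma$ reduces into $\Omega_p$. For square-free $d$, the group $\SL_2(\Z)$ maps onto $\SL_2(\Z/d^2\Z)=\prod_{p\mid d}\SL_2(\Z/p^2\Z)$, which has order at most $d^6$. So Theorem~\ref{t: ns} gives the hypothesis of Lemma~\ref{l: sieve}, with $Y=V(C_0T)$.
\end{proof}

We also need to know that a quadratic character is seldom biased towards $+1$ on the sieving primes.

\begin{lemma}\label{l: characters}
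There is a set $\mathcal E$ of square-free integers $k$, with $(\log N)^{12}<k\leq N$, such that $\sum_{k\in\mathcal E}1/k\ll(\log N)^{-2}$ and
\[
\Lambda(\epsilon k)\leq\log L+O(1)
\]
for all $\epsilon\in\{1,-1,-3\}$ and all square-free $k\notin\mathcal E$ with $1<k\leq N$.
\end{lemma}

\begin{proof}
On sieving primes, $\leg{\epsilon k}{\cdot}$ agrees with a real non-principal character $\chi$ of modulus at most $12k$. Write $\mathcal L(s)$ for its Dirichlet $L$-function. For $3\leq w\leq z$ we have the standard estimate $\sum_{p\leq w}\chi(p)/p=\log\mathcal L(1+1/\log w)+O(1)$. We also have the one-sided bound $-\mathcal L'(s)/\mathcal L(s)\leq O(\log k)$ for $1<s\leq2$ \cite[Chapter 14]{davenport}. Integrating the latter from $1+1/\log z$ to $1+1/\log w$ gives
\begin{equation}\label{e: tail}
\sum_{w<p\leq z}\frac{\chi(p)}p\leq O\left(1+\frac{\log k}{\log w}\right).
\end{equation}

Let $y=(\log N)^3$. The primes up to $y$ contribute at most $\log L+O(1)$ to $\Lambda(\epsilon k)$. So if $k\leq y^4$, then \eqref{e: tail} with $w=y$ gives the required bound.

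Divide the remaining $k$ into $O(\log N)$ ranges $K<k\leq2K$ with $K\geq y^4$. In each range put $w=\min(z,K^{1/4})$. By \eqref{e: tail}, the required bound holds unless
\[
\sum_{y<p\leq w}\frac1p\leg{\epsilon k}{p}>1 .
\]
Let $\mathcal E$ consist of the square-free $k\leq N$ for which this happens for some $\epsilon$. For $p\neq p'$, the sum of $\leg{k}{pp'}$ over any interval is at most $pp'$ in absolute value. Summing over all integers in the range, we find
\[
\sum_{K<k\leq2K}\Big(\sum_{y<p\leq w}\frac1p\leg{\epsilon k}{p}\Big)^2\ll K\sum_{p>y}\frac1{p^2}+w^2\ll\frac Ky .
\]
So each range contributes $O(1/y)$ to $\sum_{k\in\mathcal E}1/k$.
\end{proof}

\subsection{Division into cases}

Since $x^2<v(x)<(x+1)^2$, the set $\Sigma(v(x))$ is never empty. Hence an admissible $x\leq N$ with $|\Sigma(x)|\geq2$ falls under at least one of the following cases.
\begin{enumerate}
\item[1.] Each of $\Sigma(x)$ and $\Sigma(v(x))$ contains at least two primes $\leq z$.
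\item[2.] $\Sigma(x)$ contains at most one prime $\leq z$, and $\min\Sigma(x)\leq\sqrt N$.
\item[3.] $\Sigma(v(x))$ contains at most one prime $\leq z$, and $\min\Sigma(v(x))\leq\sqrt N$.
\item[4.] $|\Sigma(v(x))|\geq2$ and $\min\Sigma(v(x))>\sqrt N$.
\item[5.] $\Sigma(v(x))=\{q\}$ with $q>\sqrt N$.
\end{enumerate}
We bound the number of admissible $x\leq N$ in each case.

\subsection{Cases 1, 2 and 3}

First discard every $x\leq N$ for which $x$ or $v(x)$ is divisible by some $k\in\mathcal E$ with at most two prime factors. Each such $k$ accounts for at most five residue classes modulo $k$, so we lose $O(N/(\log N)^2)$ integers. Lemma~\ref{l: characters} now applies to all the characters that arise below.

{\bf Case 1.} Fix distinct primes $\ell_1,\ell_2\in\Sigma(x)$ and $q_1,q_2\in\Sigma(v(x))$, all at most $z$. Then $x$ lies in one of at most four classes modulo $k=\ell_1\ell_2q_1q_2$. By \eqref{e: qr} we may apply Corollary~\ref{c: progression} with
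\[
S_1=\Big\{p:\leg{q_i^*}{p}=-1\text{ for some }i\Big\},\qquad S_2=\Big\{p:\leg{\ell_i}{p}=-1\text{ for some }i\Big\}.
\]
For $\chi_1,\chi_2\in\{\pm1\}$, the expression $(3-\chi_1-\chi_2-\chi_1\chi_2)/4$ is $0$ if $\chi_1=\chi_2=1$ and is $1$ otherwise. Hence
\begin{align*}
\sum_{p\in S_1}\frac1p&=\frac34L-\frac14\sum_{D\in\{q_1^*,\,q_2^*,\,q_1^*q_2^*\}}\Lambda(D)+O(1),\\
\sum_{p\in S_2}\frac{\rho(p)}p&=\frac34L-\frac14\sum_{D\in\{\ell_1,\,\ell_2,\,\ell_1\ell_2\}}\big(\Lambda(D)+\Lambda(-3D)\big)+O(1).
\end{align*}
The two sums total at least $\frac32L-\frac94\log L-O(1)$. So the four primes account for $O(k^{-1}NL^{9/4}/(\log N)^{3/2})$ values of $x$. Summing over the primes multiplies this by $O(L^4)$ in place of $k^{-1}$, and the total is $O(NL^7/(\log N)^{3/2})$.

{\bf Case 2.} Fix $\ell=\min\Sigma(x)$. Apply Corollary~\ref{c: progression} with $k=\ell$, with $S_1$ the set of all sieving primes other than $\ell$, and with $S_2=\{p:\leg\ell p=-1\}$. We have
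\begin{equation}\label{e: half}
\sum_{p\in S_2}\frac{\rho(p)}p=\frac{L-\Lambda(\ell)-\Lambda(-3\ell)}2+O(1)\geq\frac L2-\log L-O(1).
\end{equation}
So $\ell$ accounts for $O(\ell^{-1}NL/(\log N)^{3/2})$ values of $x$, and the total is $O(NL^2/(\log N)^{3/2})$.

{\bf Case 3.} Fix $q=\min\Sigma(v(x))$, so that $x$ lies in one of at most two classes modulo $k=q$. Take $S_1=\{p:\leg{q^*}p=-1\}$, and let $S_2$ be the set of all sieving primes other than $q$. The two sums in Corollary~\ref{c: progression} total $\frac32L-\frac12\Lambda(q^*)+O(1)$. Summing over $q$, we again obtain $O(NL^2/(\log N)^{3/2})$ values of $x$.

\subsection{Cases 4 and 5}

Here the primes in $\Sigma(v(x))$ may be too large to serve as moduli, and we use Lemma~\ref{l: forms}. One calculation gives the local densities for both cases.

\begin{lemma}\label{l: density}
Let $p>3$. Either let $R(a,b)=ab$ and $\eta=1$, or let $R(a,b)=a^2+b^2$ and $\eta=\leg{-1}p$. Let $J$ consist of exactly half of the solutions of $R(a,b)\equiv1\pmod p$. Among the solutions $(a,b,\xi)$ of $R(a,b)\equiv v(\xi)\pmod{p^2}$, consider those such that
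\[
p\,\|\,v(\xi),\qquad\text{or}\qquad p\,\|\,\xi\ \text{ and $(a,b)$ reduces into $J$}.
\]
Their proportion is $\big((1+\eta)\rho(p)+\frac12\big)/p+O(p^{-2})$.
\end{lemma}

\begin{proof}
Modulo $p$, the form $R$ takes each non-zero value at $p-\eta$ vectors, and it vanishes at $(1+\eta)(p-1)$ non-zero vectors. A non-zero solution of $R\equiv c\pmod p$ lifts to exactly $p$ solutions modulo $p^2$. So the number of solutions of $R\equiv c\pmod{p^2}$ is $p(p-\eta)$ if $p\nmid c$, is $(1+\eta)p(p-1)$ if $p\,\|\,c$, and is $O(p^2)$ if $p^2\mid c$.

It follows that there are $p^4+O(p^3)$ triples in all. The first condition holds for $\rho(p)(p-1)\cdot(1+\eta)p(p-1)$ of them. The second, which excludes the first, holds for $(p-1)\cdot\frac12p(p-\eta)$ of them.
\end{proof}

We take $p_0$ large enough that this proportion is at most $10/p$ for $p>p_0$.

{\bf Case 4.} Let $q=\min\Sigma(v(x))$. Then $q^2<v(x)$, so $\sqrt N<q\leq N$. Let $Q$ be the power of $2$ with $Q/2<q\leq Q$, let $q^*=\epsilon q$, and write
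\[
x=x_0+tq,\qquad0\leq x_0<q,\quad0\leq t\leq2N/Q .
\]
We count the $x$ with given $Q$, $\epsilon$ and $t$. To each attach the integral form
\[
F=[\,q,\ 2x_0+1,\ v(x_0)/q\,].
\]
It has discriminant $-3$ and coefficients at most $2Q$, and it determines $x$.

For a form $[A,B,C]$ put
\[
a=A,\qquad b=C+tB+t^2A,\qquad\xi=(B-1)/2+tA .
\]
This change of variables is invertible modulo $p^2$ for odd $p$, and it turns $B^2-4AC=-3$ into $ab=v(\xi)$. For the form $F$ we have $a=q$ and $\xi=x$.

Let $\Omega_p\subseteq\mathcal F_p$ be the set described in Lemma~\ref{l: density}, with $J$ defined by $\leg{\epsilon a}p=-1$. No sieving prime lies in $\Sigma(v(x))$, and if $p\,\|\,x$ then $\leg{\epsilon q}p=1$ by \eqref{e: qr}. So $F$ reduces into no $\Omega_p$. Now
\[
\sum_pg(p)=\sum_p\frac{2\rho(p)+\frac12}{p}+O(1)=\frac52L+O(1).
\]
By Lemma~\ref{l: forms} there are $O(Q/(\log N)^{5/2})$ possibilities for $F$. There are $O(N/Q)$ choices of $t$, two of $\epsilon$, and $O(\log N)$ of $Q$. So Case 4 contributes $O(N/(\log N)^{3/2})$.

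{\bf Case 5.} Here $v(x)=qs^2$ for some integer $s$, and no sieving prime lies in $\Sigma(v(x))$.

Suppose first that $q\equiv3\pmod4$, and let $p\in\Sigma(x)$ be odd. Then $qs^2\equiv1\pmod p$, so $\leg qp=1$, while $\leg{-q}p=1$ by \eqref{e: qr}. Hence $p\equiv1\pmod4$. Apply Corollary~\ref{c: progression} with $k=1$, with $S_1=\{p:p\equiv3\pmod4\}$, and with $S_2$ the set of all sieving primes. This gives $O(N/(\log N)^{3/2})$ values of $x$.

Suppose now that $q\equiv1\pmod4$. We use the quartic residue symbol in $\Z[i]$, for which see \cite[Chapter 9]{ir}. Write $q=\pi\overline\pi$ with $\pi$ primary, and put $s\pi=a+bi$, so that $a^2+b^2=v(x)$. We count the $x$ with a given value of $\epsilon=\leg{-1}{\pi}_4=\pm1$.

An odd prime $p\in\Sigma(x)$ is a fourth power modulo $q$, so $\leg p\pi_4=1$. Since $p^*\equiv1\pmod4$, quartic reciprocity gives $\leg\pi p_4=\leg{p^*}\pi_4$. Also $\leg sp_4=1$, because $s$ and $p$ are coprime rational integers. Therefore
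\begin{equation}\label{e: quartic}
\leg{a+bi}{p}_4=\epsilon^{(p-1)/2}.
\end{equation}

For any odd prime $p$, we claim that $\leg{\cdot}p_4$ restricts to a character of order $2$ on the group $U=\{\alpha\in\Z[i]/p\Z[i]:\alpha\overline\alpha=1\}$. If $p\equiv3\pmod4$, then $U$ is cyclic of order $p+1$, and the symbol is given by $\alpha^{(p^2-1)/4}=\alpha^{(p+1)/2}$. If $p=\lambda\overline\lambda$ splits, then $U$ maps isomorphically onto $(\Z[i]/\lambda\Z[i])^\times$. Since $\overline\alpha=\alpha^{-1}$ on $U$, we have
\[
\leg\alpha p_4=\leg\alpha\lambda_4\overline{\leg{\overline\alpha}{\lambda}_4}=\leg\alpha\lambda_4^2 .
\]
This proves the claim. So the solutions of $a^2+b^2\equiv1\pmod p$ that violate \eqref{e: quartic} form a set $J$ containing exactly half of all solutions.

To $x$ attach the integral form
\[
F=[\,2x+1+2a,\ 4b,\ 2x+1-2a\,].
\]
Its discriminant is $16v(x)-4(2x+1)^2=12$, its coefficients are at most $8N$ in absolute value, and it determines $x$. The same formula, with $\xi$ in place of $x$, identifies $\mathcal F_p$ with the set of solutions of $a^2+b^2\equiv v(\xi)\pmod{p^2}$. Let $\Omega_p$ be the set described in Lemma~\ref{l: density}. By \eqref{e: quartic}, $F$ reduces into no $\Omega_p$. This time
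\[
\sum_pg(p)=\frac32L+\Lambda(-1)+\Lambda(-3)+\Lambda(3)+O(1)=\frac32L+O(1).
\]
So Lemma~\ref{l: forms} shows that Case 5 contributes $O(N/(\log N)^{3/2})$.

Adding the five cases proves Lemma B(1). The argument in Case 5 made no assumption on $|\Sigma(x)|$. If $v(x)$ is prime, then either that case applies or $x\leq N^{1/4}$. So Lemma B(3) is proved as well.

\subsection{A prime times a square}

It remains to prove Lemma B(2). For $m\geq2$, let $\mathcal Q_m$ be the set of sieving primes $p\equiv1\pmod3$, not dividing $m$, such that the order of $m$ modulo $p$ is divisible by $4$.

We use the effective Chebotarev theorem of Lagarias and Odlyzko, with Stark's bound for the exceptional zero \cite[Theorems 1.3 and 1.4]{lo}. Consider a Galois extension of $\Q$ of degree $n>1$ whose discriminant has absolute value $d$. Let $\pi_C(t)$ count the unramified primes up to $t$ with a given Frobenius class $C$. Then, for $t\geq\exp(10n(\log d)^2)$,
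\begin{equation}\label{e: chebotarev}
\Big|\pi_C(t)-\frac{|C|}n\Li(t)\Big|\leq\frac{|C|}n\Li(t^\beta)+O\Big(t\exp\big(-c_1\sqrt{(\log t)/n}\big)\Big).
\end{equation}
Here $1-\beta=\min(1/(4\log d),\,c_2d^{-1/n})$, and $c_1,c_2>0$ are absolute.

\begin{lemma}\label{l: four}
If $2\leq m\leq\exp(\sqrt L)$, then $\sum_{p\in\mathcal Q_m}1/p\gg\sqrt L$.
\end{lemma}

\begin{proof}
Write $m=m_0^{2^j}$, where $m_0\geq2$ is not a square; thus $2^j\ll\log m\leq\sqrt L$. Let $w=3\cdot2^{j+3}$, let $K$ be the $w$-th cyclotomic field, and let $K'=K(m_0^{1/4})$. Since $i\in K$, the field $K'$ is Galois over $\Q$. The real quartic field $\Q(m_0^{1/4})$ is not normal over $\Q$, so it lies in no abelian field. Hence $K'\neq K$.

Let $p\nmid m$ be a sieving prime that splits completely in $K$ but not in $K'$. Then $p\equiv1\pmod w$, and $m_0$ is not a fourth power modulo $p$. So $2^{j+2}$ divides the order of $m_0$ modulo $p$, and $p\in\mathcal Q_m$.

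Apply \eqref{e: chebotarev} to $K'$, taking $C$ to be the conjugacy class of a non-identity element of $\mathrm{Gal}(K'/K)$. We have $n\leq2^{j+5}\ll\sqrt L$. The root discriminant of a compositum is at most the product of the root discriminants, so
\[
d^{1/n}\leq w\cdot4m_0\ll\exp(2\sqrt L).
\]
Thus $\log d\ll L$ and $1-\beta\gg\exp(-2\sqrt L)$. It follows that, uniformly for $t\geq t_0=\exp(\sqrt{\log N})$, the estimate \eqref{e: chebotarev} is valid and its right side is $o(|C|\Li(t)/n)$. So, for $t_0\leq t\leq z$, the number of primes in $\mathcal Q_m$ up to $t$ is $\gg t/(\sqrt L\log t)$. By partial summation,
\[
\sum_{p\in\mathcal Q_m}\frac1p\gg\frac1{\sqrt L}\int_{t_0}^z\frac{dt}{t\log t}\gg\sqrt L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma B(2)]
There are at most $\sqrt N$ squares up to $N$. The other integers to be counted have the form $x=\ell m^2$ with $m\geq2$, and then $\Sigma(x)=\{\ell\}$. For $2\leq M\leq\log N$, the number of such $x\leq N$ with $m>M$ or $\ell\leq z$ is
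\begin{equation}\label{e: large m}
\ll\sum_{M<m\leq N^{1/4}}\frac{N}{m^2\log N}+\sum_{m>N^{1/4}}\frac N{m^2}+Mz\ll\frac N{M\log N}.
\end{equation}
Take $M=\exp(\sqrt L)$, and fix $m\leq M$. We count the admissible $x=\ell m^2$ with $\ell>z$.

Let $q\in\Sigma(v(x))$. Then $x^3\equiv1\pmod q$, and $\ell$ has odd order modulo $q$. So $m^2$ has odd order modulo $q$, and $q\notin\mathcal Q_m$. We may therefore apply Corollary~\ref{c: progression} with $k=m^2$, with $S_1$ the set of all sieving primes, and with $S_2=\mathcal Q_m$. Since $\rho(p)=2$ on $\mathcal Q_m$, Lemma~\ref{l: four} bounds the number of $x$ by a constant times
\[
\frac{N}{m^2}\left(\frac m{\varphi(m)}\right)^3\frac{\exp(-c\sqrt L)}{\log N},
\]
for some absolute $0<c\leq1$. The sum of $m/\varphi(m)^3$ over all $m$ converges, and the result follows.
\end{proof}

All three parts of Lemma B are now established. By Corollary~\ref{c: reduction}, so is Theorem A.

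\section{Theorem B and primitive groups}\label{s: abelian}

We keep the notation of \S\ref{s: count}. The extra information available for abelian groups is the multiplier theorem, due to Hall \cite{hall} for cyclic groups and to Bruck \cite{bruck} in general.

\begin{theorem}\label{t: multiplier}
Let an abelian group $G$ act regularly on the points of a projective plane of order $x$, and identify the points with the elements of $G$. If $r$ is a prime dividing $x$, then the map $g\mapsto g^r$ is a collineation.
\end{theorem}

\begin{proof}[Proof of Theorem B]
Let $x\leq N$ be one of the integers in question, and let $G$ be a transitive abelian group on a plane of order $x$; then $G$ is regular. By Lemma A, $x$ is admissible. By Lemma B(1), and since there are at most $\sqrt N$ squares, we may assume that $x=\ell m^2$ with $m\geq2$. By \eqref{e: large m} with $M=\log N$, we may also assume that $m\leq\log N$ and $\ell>z$.

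Fix $m$, and a prime $r$ dividing $m$. Lemma~\ref{l: odd} and Theorem~\ref{t: multiplier} show that the automorphism $g\mapsto g^r$ of $G$ has odd order. So $r$ has odd order modulo every prime dividing $v(x)$.

Apply Corollary~\ref{c: progression} with $k=m^2$, with $S_1$ the set of all sieving primes, and with $S_2=\{p:\leg rp=-1\}$. As $r\leq\log N$, we have $r\notin\mathcal E$, and so \eqref{e: half} holds with $r$ in place of $\ell$. The number of $x$ with this $m$ is therefore
\[
\ll\frac N{m^2}\left(\frac m{\varphi(m)}\right)^3\frac{L}{(\log N)^{3/2}} .
\]
Summing over $m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: primitive}]
A flag-transitive group is point-primitive \cite{hm}. If a non-Desarguesian plane of order $x$ has a point-primitive group, then $v(x)$ is prime by Kantor's theorem \cite{kantor}, and $x$ is admissible by Lemma A. Now apply Lemma B(3).
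\end{proof}

\end{document}
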